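\documentclass[a4paper,leqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bcal}{\mathcal{B}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\,\mathrm{d}}
\newcommand{\lip}[1]{\lVert #1\rVert_{\mathrm{Lip}}}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
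\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title[Polynomial residues on unipotent orbits]{Polynomial residues on expanding horocycles and unipotent orbits for arbitrary lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the values of a polynomial at the units modulo $n$, placed on an expanding horocycle of length at most $n$, equidistribute at a polynomial rate, jointly with any number of independent torus coordinates. The lattice and the modulus are arbitrary. This extends a theorem of Einsiedler, Luethi and Shah on monomials and the modular group, and it makes their theorem on conjugate rational points effective and free of congruence conditions. More generally, for every polynomially mixing unipotent flow, the residues on an orbit segment equidistribute if and only if the segment does, and the two discrepancies are polynomially related.
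\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $P\in\Z[t]$ be non-constant modulo every prime and let $n$ be large. By classical bounds for exponential sums, the fractions $P(k)/n$, with $k$ running through the units modulo $n$, are close to uniformly distributed in $\T=\R/\Z$. This uniformity breaks down at the scale $1/n$. The squares modulo a prime miss half of the residue classes, and for a modulus with many prime factors they miss almost all of them. Hyperbolic geometry provides a natural test at this scale. One stretches the circle to a horocycle of length $n$ on a surface of finite area, so that neighbouring fractions are a unit apart, and asks whether the values of $P$ still fill the surface evenly.

To be precise, let $\Gamma$ be a lattice in $G=\SL_2(\R)$, let $X=\Gamma\backslash G$, and put
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad a_y=\begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}.
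\]
For $\Gamma=\SL_2(\Z)$, fixed $d$ and $(bb_1,n)=1$, Einsiedler, Luethi and Shah \cite[Theorem~1.1]{ELS} proved that the points
\[
\big(b_1k^d/n,\ \Gamma u_{bk^d/n}a_{\sqrt n}^{-1}\big),\qquad (k,n)=1,
\]
equidistribute in $\T\times X$ with an error $O((bb_1)^{\eta}n^{-\kappa})$. They also showed that a second torus coordinate $b_2\overline{k}{}^d/n$ can be added, where $k\overline k\equiv1\bmod n$. That result has no rate and requires $n$ to be coprime to two fixed primes \cite[Theorem~1.3]{ELS}. Both proofs lift the points to an $S$-arithmetic cover, where they are invariant under a group of diagonal matrices. This uses that $\Gamma$ is a congruence lattice and that $P$ is a monomial. We show that neither assumption is needed.

Throughout the article we fix $P$ as above and Laurent polynomials $Q_1,\dots,Q_l\in\Z[t,t^{-1}]$, $l\geq0$, such that $1,Q_1,\dots,Q_l$ are linearly independent over $\Q$. Given $n\in\N$ and integers $b,b_1,\dots,b_l$ coprime to $n$, we write
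\[
\mathbf Q(k)=\big(b_1Q_1(k)/n,\dots,b_lQ_l(k)/n\big)\in\T^l\qquad\big(k\in(\Z/n\Z)^\times\big),
\]
where inverses are taken modulo $n$. We denote the fractional part by $\{\cdot\}$ and Euler's function by $\phi$. The norm $\lip F$ is the sum of the supremum norm and the Lipschitz constant of $F$, where $X$ carries the metric induced by a left-invariant Riemannian metric on $G$. Integrals over $X$ and $\T^l\times X$ refer to the invariant probability measures.

\begin{thm}\label{thm:horocycle}
Let $\Gamma$ be any lattice in $\SL_2(\R)$ and let $\Omega\subseteq X$ be compact. There are $\kappa,C>0$ such that for all $n\in\N$, all $b,b_1,\dots,b_l$ coprime to $n$, all $1\leq T\leq n$, all $z\in\Omega$ and all bounded Lipschitz functions $F$ on $\T^l\times X$ we have
\[
\bigg|\frac1{\phi(n)}\sum_{k\in(\Z/n\Z)^\times}F\big(\mathbf Q(k),\,zu_{\{bP(k)/n\}}a_{\sqrt T}^{-1}\big)-\int_{\T^l\times X}F\bigg|\leq CT^{-\kappa}\lip F.
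\]
\end{thm}

Sobolev norms of large degree, as defined in \cite{ELS}, dominate the Lipschitz norm. Hence the case $\Gamma=\SL_2(\Z)$, $z=\Gamma$, $T=n$ and $P=Q_1=t^d$ is the main theorem of \cite{ELS} without the factor $(bb_1)^\eta$. Adding $Q_2=t^{-d}$ gives their theorem on the two-torus for all $n$ and with a polynomial rate.

Theorem~\ref{thm:horocycle} follows from a necessary and sufficient condition which is not tied to $\SL_2(\R)$. Let $G$ be a connected Lie group, $\Gamma$ a lattice in $G$, $X=\Gamma\backslash G$, and let $(u_t)$ be an $\Ad$-unipotent one-parameter subgroup. We call the flow \emph{polynomially mixing} if for some $\rho\in(0,1)$ and all bounded Lipschitz functions $f_1,f_2$ on $X$
\begin{equation}\label{eq:mixing}
\int_Xf_1(xu_t)f_2(x)\der x-\int_Xf_1\int_Xf_2\ll(1+|t|)^{-\rho}\lip{f_1}\lip{f_2}.
\end{equation}
For $x\in X$, $T\geq 1$ and a coset $\Hcal$ of a subgroup of $(\Z/n\Z)^\times$ we compare the measures
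\[
\lambda_{x,T}=\frac1T\int_0^T\delta_{xu_t}\der t\qquad\text{and}\qquad
\mu=\frac1{|\Hcal|}\sum_{k\in\Hcal}\delta_{(\mathbf Q(k),\,xu_{T\{bP(k)/n\}})}.
\]
The \emph{discrepancy} of a probability measure $\mu'$ on $X$ or on $\T^l\times X$ is
\[
\disc(\mu')=\sup\Big\{\Big|\mu'(F)-\int F\Big|:\lip F\leq1\Big\}.
\]

\begin{thm}\label{thm:main}
Suppose that the flow is polynomially mixing. There are $\kappa,C>0$ with the following property. Let $n\in\N$, let $b,b_1,\dots,b_l$ be coprime to $n$, and let $\Hcal$ be a coset of a subgroup of index $\iota$ in $(\Z/n\Z)^\times$. Then for all $x\in X$ and $1\leq T\leq n$,
\begin{align}
\disc(\mu)&\leq C\iota\,\big(\disc(\lambda_{x,T})+T^{-1}\big)^\kappa,\label{eq:direct}\\
\disc(\lambda_{x,T})&\leq C\iota\,\big(\disc(\mu)+T^{-1}\big)^\kappa.\label{eq:converse}
\end{align}
\end{thm}

For $\iota=1$ there is no loss depending on $n$, not even a factor $n^\eps$. So along any sequence of data with $T\to\infty$, the polynomial residues equidistribute exactly when the orbit segments do, however slowly this happens. One may also take $P=t$ and let $\Hcal$ be the group of $j$-th powers, whose index is at most $2j^{\omega(n)}$, with $\omega(n)$ the number of prime divisors of $n$. This shows that the exponent in \cite[Theorem~1.1]{ELS} can be chosen independently of the degree. For prime $n$ the degree may even grow like a small power of $n$.

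The method also applies when no rate of mixing is available. By Ratner's theorem \cite{Ra91}, for every $x\in X$ the measures $\lambda_{x,T}$ converge weakly, as $T\to\infty$, to a probability measure $m_x$ invariant under the flow.

\begin{thm}\label{thm:ratner}
Let $(u_t)$ be any $\Ad$-unipotent one-parameter subgroup and let $x\in X$. Suppose that $u_q$ acts ergodically with respect to $m_x$ for every $q\in\N$. Then for every sequence of integers $b(n)$ coprime to $n$ and every $f\in C_c(X)$,
\[
\frac1{\phi(n)}\sum_{k\in(\Z/n\Z)^\times}f\big(xu_{n\{b(n)P(k)/n\}}\big)\longrightarrow m_x(f)\qquad(n\to\infty).
\]
\end{thm}

Earlier refinements of \cite{ELS} rely on Hecke operators. For the modular group and $d=1$, Jana \cite{Jana} obtained every exponent $\kappa<\frac{25}{64}$; see also Burrin, Shapira and Yu \cite{BSY}. For congruence lattices and prime $n$, Fouvry, Kowalski and Michel \cite{FKM} had already treated Hecke orbits weighted by trace functions, by means of a bound with any exponent below $\frac18$. Luethi \cite{Luethi} studied primitive points in Hilbert modular surfaces, and Blomer and Michel \cite{BM} and Assing \cite{Assing} studied the different problem in which the torus is replaced by a second modular surface. For general lattices, \emph{equally spaced} points on horocycles are covered by work of Marklof and Str\"ombergsson \cite{MS} and of Venkatesh \cite{Venkatesh}. Closest to our method are the results of El Abdalaoui, Shparlinski and Steiner \cite{ESS} and of Kowalski \cite{Kowalski}. They show, without a rate, that Kloosterman sums and certain other trace functions modulo a prime are orthogonal to systems of zero entropy.

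Our exponents are small, and we do not improve those of \cite{Jana} and \cite{FKM} in the cases treated there. We determine neither the best value of $\kappa$ nor the largest admissible index $\iota$; see Remark~\ref{rem:limits}.

\subsection*{A sketch of the proof of Theorem~\ref{thm:main}}
Assume that $l=0$, $\iota=1$ and $T=n$, and put $\psi(y)=f(xu_y)$. Nearby unipotent orbits diverge polynomially, so up to a small error $\psi$ has only $M^{O(1)}$ different windows of length $M$. If $n$ is prime and $P=t^2$, we have to show that $\psi$ does not correlate with the Legendre symbol. A high moment, estimated as by Davenport and Erd\H os \cite{DE}, shows that a given window correlates with very few translates of the symbol. A union bound over the windows then saves a power of $n$. This is a quantitative form of Sarnak's deduction of M\"obius disjointness from Chowla's conjecture, on which \cite{ESS} and \cite{Kowalski} are also based.

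In general the distribution of $P(k)$ modulo $n$ has a density $\sum_{q\mid n}w_q$, where $w_q$ contains the frequencies with denominator $q$. The preceding argument saves a small power of $q$ in each term, and this cannot be summed over the divisors of $n$. We therefore use the low complexity of $\psi$ twice. On windows much longer than $q$, independence across different primes replaces a sum over $q$ by the square root of a sum of squares. This step resembles the use of Hoeffding's inequality in Tao's entropy decrement argument \cite{Tao}. The sum of squares is then estimated by duality, using windows much shorter than $q$. It follows that the terms with $q>Z$ contribute $O(Z^{-\kappa})$, uniformly in $n$. The remaining terms are handled by mixing.

\subsection*{Structure of the article}
Section~\ref{sec:complexity} introduces sequences of polynomial complexity, and Section~\ref{sec:rational} treats equally spaced points on an orbit segment. In Section~\ref{sec:local} we study the local densities of polynomial residues and their correlations. Section~\ref{sec:transfer} contains the argument with two window lengths. The three theorems are deduced in Section~\ref{sec:product}.

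\section{Unipotent orbits and polynomial complexity}\label{sec:complexity}
\subsection{Notation}
We write $e(t)=e^{2\pi it}$ and $d=\deg P$, and we fix an integer $D\geq d$ such that all exponents occurring in the $Q_i$ lie in $[-D,D]$. Implied constants may depend on the flow, on $P$, $Q_i$ and $D$, and on parameters named $A$, $r$ and $\eps$. They never depend on $n$, $T$, $x$, $\Hcal$ or the multipliers. The number $\eps>0$ is arbitrarily small and may change from line to line. We often use that $C^{\omega(q)}$, for fixed $C$, and the number of divisors of $q$ are $O(q^\eps)$.

For a periodic function $g\colon\Z\to\C$ we denote its mean by $\E g$ and its average over a finite interval $I$ by $\E_Ig$, and we put $\|g\|_r=(\E|g|^r)^{1/r}$. For $c=(c_0,\dots,c_{M-1})\in\C^M$ let
\[
(c\star g)(y)=\frac1M\sum_{0\leq j<M}c_j\,g(y+j).
\]
We call $c$ \emph{bounded} if all $|c_j|\leq1$.

For a function $f$ on $X$ we write $(u_t\cdot f)(x)=f(xu_t)$. The maps $t\mapsto xu_t$ are uniformly Lipschitz. Right translation by $u_t$ is Lipschitz on $X$ with constant
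\begin{equation}\label{eq:growth}
\|\Ad u_{-t}\|\leq(2+|t|)^{C_0}
\end{equation}
for some $C_0\geq1$. A \emph{unit ball} is a closed ball of radius one in $X$. It is the image of a fixed compact subset of $G$ under a map that does not increase distances. Hence for $0<\delta\leq1$ it is covered by $O(\delta^{-\dim G})$ balls of radius $\delta$, whatever its centre.

\subsection{Windows}
Let $\psi\colon\Z\to\C$ be periodic with $|\psi|\leq1$. Its \emph{windows} of length $M$ are the vectors $(\psi(y+j))_{0\leq j<M}$ with $y\in\Z$.

\begin{definition}
Let $A\in\N$. The sequence $\psi$ has \emph{complexity at most $A$} if for every integer $M\geq2$ one can select at most $M^A$ windows of length $M$ such that every window of length $M$ is within $1/M$ of a selected one in the supremum norm.
\end{definition}

\begin{lem}\label{lem:complexity}
There is $A\in\N$ with the following property. Let $f$ be a function on $X$ which is constant outside a unit ball and satisfies $\lip f\leq1$. Let $R$ be a real polynomial of degree at most $D$, and let $x\in X$, $0<\tau\leq1$ and $n\in\N$. Then the $n$-periodic sequence given by $\psi(y)=e(R(y))f(xu_{\tau y})$ for $0\leq y<n$ has complexity at most $A$.
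\end{lem}
\begin{proof}
If $M>n$, there are fewer than $M$ windows. Let $2\leq M\leq n$ and consider all vectors
\[
\big(e(\widetilde R(j))f(zu_{\tau j})\big)_{0\leq j<M}\qquad(z\in X,\ \deg\widetilde R\leq D).
\]
Either no $zu_{\tau j}$ lies in the unit ball, so that the second factor is the given constant, or some $zu_{\tau j_0}$ does. In the latter case \eqref{eq:growth} shows that the second factor is determined up to $1/(2M)$ by $j_0$ and by the position of $zu_{\tau j_0}$ up to $M^{-C}$, for a suitable $C$. The first factor is determined up to $1/(2M)$ by the coefficients of $\widetilde R$ modulo $1$ up to $M^{-C}$. So these vectors fall into $M^{O(1)}$ classes of diameter at most $1/M$. A window of $\psi$ consists of an initial piece of such a vector, followed by $\psi(0),\psi(1),\dots$, and there are $M$ possible lengths for the initial piece. Hence the windows also fall into $M^{O(1)}$ classes of diameter at most $1/M$. We select one window from each class.
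\end{proof}

\subsection{Reduction to unit balls}
\begin{lem}\label{lem:localization}
Assume \eqref{eq:mixing}. There is $\kappa_1\in(0,1]$ such that the following holds. Let $\mu'$ be a probability measure on $\T^l\times X$ and $\eta>0$. Suppose that $|\mu'(F)-\int F|\leq\eta\lip F$ whenever $F$ is supported in the product of $\T^l$ and a unit ball. Then $\disc(\mu')\ll\eta^{\kappa_1}$.
\end{lem}
\begin{proof}
We may assume $\eta\leq 1$. Fix a non-zero Lipschitz function $f_0\geq0$ supported in a unit ball $B$, and let $H\in\N$. The function $\frac1H\sum_{0\leq h<H}u_h\cdot f_0$ has mean $\int f_0$ and variance $O(H^{-\rho})$, and it vanishes outside $B_H=\bigcup_{0\leq h<H}Bu_{-h}$. So $X\setminus B_H$ has measure $O(H^{-\rho})$.

By \eqref{eq:growth}, $B_H$ is covered by balls of radius $\frac12$ with centres $x_1,\dots,x_N$, where $N\ll H^{C_0\dim G}$. Put $\vartheta_0=0$ and
\[
\vartheta_i(x)=\max_{j\leq i}\,\max\big\{0,\min\{1,2-2\dist(x,x_j)\}\big\}.
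\]
Each $\vartheta_i-\vartheta_{i-1}$ has bounded Lipschitz norm and is supported in a unit ball, and $\vartheta_N=1$ on $B_H$. Hence $\mu'(\vartheta_NF)-\int\vartheta_NF\ll N\eta$ if $\lip F\leq1$. The case $F=1$ gives $\mu'(1-\vartheta_N)\ll N\eta+H^{-\rho}$. Therefore $\disc(\mu')\ll N\eta+H^{-\rho}$, and we take for $H$ a small power of $1/\eta$.
\end{proof}

\section{Effective equidistribution of rational points on an orbit segment}\label{sec:rational}
We first compare an orbit segment with $n$ equally spaced points on it, allowing a polynomial phase. The argument is that of Venkatesh \cite[Section~3]{Venkatesh}; compare \cite[Section~5]{ELS}.

\begin{prop}\label{prop:phases}
Assume \eqref{eq:mixing}. There is $\kappa_2>0$ such that the following holds. Let $1\leq T\leq n$, $\tau=T/n$ and $\eta=\disc(\lambda_{x,T})+T^{-1}$. If $\int_Xf=0$ and $R$ is a real polynomial of degree at most $D$, then
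\[
\frac1n\sum_{0\leq y<n}e(R(y))f(xu_{\tau y})\ll\eta^{\kappa_2}\lip f.
\]
\end{prop}
\begin{proof}
Denote the left-hand side by $S$ and assume that $\eta\leq1$ and $\lip f\leq1$. Put $\ell=\lceil1/\tau\rceil$, so that $1\leq\ell\tau\leq2$. For integers $0\leq h<H$, replacing $y$ by $y+\ell h$ in the summand changes $S$ by $O(H\ell/n)=O(H\eta)$. We argue by induction on the degree of $R$.

Suppose that $R$ is constant and let $f_H=\frac1H\sum_{0\leq h<H}u_{\ell\tau h}\cdot f$. The function $t\mapsto f_H(xu_t)$ has bounded Lipschitz constant. So for $J\geq1$ its absolute value at $\tau y$ differs by $O(1/J)$ from the mean of its absolute value over $[\tau y,\tau y+\tau/J]$. Summing over $y$ gives
\begin{equation}\label{eq:thicken}
|S|\leq J\lambda_{x,T}(|f_H|)+O\big(J^{-1}+H\ell/n\big).
\end{equation}
By \eqref{eq:mixing} and \eqref{eq:growth} we have $\int_X|f_H|^2\ll H^{-\rho}$ and $\lip{f_H}\ll H^{C_0}$. Hence $\lambda_{x,T}(|f_H|)\ll H^{-\rho/2}+H^{C_0}\eta$. We take $J=H^{\rho/4}$ and let $H$ be a small power of $1/\eta$.

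Now let $R$ have positive degree, and suppose that the bound holds with exponent $\kappa'$ in lower degree. By the Cauchy--Schwarz inequality,
\[
|S|^2\ll(H\eta)^2+\frac1{H^2}\sum_{0\leq h,h'<H}\Big|\frac1n\sum_{0\leq y<n}e\big(R(y+\ell h)-R(y+\ell h')\big)f_{h,h'}(xu_{\tau y})\Big|,
\]
where $f_{h,h'}=(u_{\ell\tau h}\cdot f)\,\overline{(u_{\ell\tau h'}\cdot f)}$. This function has Lipschitz norm $O(H^{2C_0})$ and integral $O((1+|h-h'|)^{-\rho})$. Subtracting the integral and using the induction hypothesis, we find $|S|^2\ll(H\eta)^2+H^{-\rho}+H^{2C_0}\eta^{\kappa'}$. Again we let $H$ be a small power of $1/\eta$.
\end{proof}

\section{Local densities of polynomial residues}\label{sec:local}
In this section and the next, $n\in\N$ and $b$ coprime to $n$ are given, and all primes $p$ divide $n$. We write $\ord=\ord_p$ for the $p$-adic valuation. Both $\Z_p$ and $\Z_p^\times$ carry their Haar probability measures. A locally constant function on $\Z_p$ is also regarded as a periodic function on $\Z$.

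\subsection{Twists}
Let $\Lcal$ be the group of integral Laurent polynomials with exponents in $[-D,D]$. The subgroup $\Lcal_0=\Lcal\cap\Q[P]$ is a direct summand, and we fix a complement:
\[
\Lcal=\Lcal_0\oplus\Lcal_1.
\]
Then $(\Lcal_1\otimes\C)\cap\C[P]=0$. Since $P$ is non-constant modulo every prime, a polynomial $R$ which is non-zero modulo a prime has $R(P)$ non-zero modulo that prime. Therefore every element of $\Lcal_0$ is of the form $R(P)$ with $R\in\Z[y]$ of degree at most $D$.

A \emph{twist of level $p^m$}, where $m\geq1$, is a function $\xi(k)=\chi(k)e(Q(k)/p^m)$ on $\Z_p^\times$, with $\chi$ a Dirichlet character modulo $p^m$ and $Q\in\Lcal_1$, such that $\chi$ is primitive or $Q\notin p\Lcal_1$.

Given a character $\chi$ modulo $n$ and $Q\in\Lcal_1$, let $q_0$ be the least divisor of $n$ such that $\chi$ is defined modulo $q_0$ and $(q_0/n)Q\in\Lcal_1$. By the Chinese Remainder Theorem and the minimality of $q_0$,
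\begin{equation}\label{eq:factor}
\chi(k)e(Q(k)/n)=\prod_{p^m\|q_0}\xi_p(k)\qquad\big((k,n)=1\big),
\end{equation}
where $\xi_p$ is a twist of level $p^m$.

Consider a twist of level $p^m$ with $m\geq2$, and put $m'=\lceil m/2\rceil$. The map $\zeta\mapsto\chi(1+\zeta)$ is an additive character of $p^{m'}\Z_p$. So it equals $e(\alpha_0\zeta/p^m)$ for an integer $\alpha_0$, and $p\nmid\alpha_0$ if $\chi$ is primitive. Taylor's formula gives
\begin{equation}\label{eq:taylor}
\xi(k+\zeta)=\xi(k)\,e\big(\zeta E_\alpha(k)/p^m\big)\quad(\zeta\in p^{m'}\Z_p),\qquad E_\alpha(t)=Q'(t)+\alpha_0/t.
\end{equation}
Here $\alpha$ is the integer vector formed by $\alpha_0$ and the coordinates of $Q$ in a fixed basis of $\Lcal_1$. It is not divisible by $p$.

\subsection{Densities}
We begin with a standard bound for polynomial congruences.

\begin{lem}\label{lem:roots}
Let $h\in\Z_p[t]$ be non-zero of degree at most $j\geq1$, and let $\gamma$ be the least valuation of its coefficients. For $\nu\in\Z$, the set of $t\in\Z_p$ with $\ord h(t)\geq\nu$ has measure at most $jp^{-\lceil(\nu-\gamma)/j\rceil}$.
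\end{lem}
\begin{proof}
We may assume that $i=\lceil(\nu-\gamma)/j\rceil$ is positive. If the set met $j+1$ classes modulo $p^i$, Lagrange interpolation would give $\gamma\geq\nu-j(i-1)>\gamma$.
\end{proof}

Let $\xi$ be a twist of level $p^m$, or let $\xi=1$ and $m=1$. For $\nu\geq0$ define
\[
v_{p,\nu}(y)=\frac{p^{\nu+1}}{p-1}\sum_{\substack{k\in\Z_p^\times,\ bP(k)=y\\ \ord P'(k)=\nu}}\xi(k)\qquad(y\in\Z_p).
\]
Suppose that $\ord P'(k)=\nu$. Then $\ord P'=\nu$ on all of $k+p^{\nu+1}\Z_p$. By Hensel's lemma, $P$ maps this ball bijectively onto $P(k)+p^{2\nu+1}\Z_p$ and multiplies distances by $p^{-\nu}$. Consequently $v_{p,\nu}$ is the density of the image under $bP$ of the measure $\xi(k)\der k$ restricted to $\{k\in\Z_p^\times:\ord P'(k)=\nu\}$, and it has period $p^{m+2\nu}$. Some coefficient of $P'$ has valuation at most $\ord(d!)$, so Lemma~\ref{lem:roots} gives the last of the bounds
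\begin{equation}\label{eq:vp}
|v_{p,\nu}|\leq2dp^\nu,\qquad\sum_{\nu\geq0}\|v_{p,\nu}\|_1\leq1,\qquad\sum_{\nu'\geq\nu}\|v_{p,\nu'}\|_1\ll p^{-\lceil\nu/d\rceil}.
\end{equation}

In the situation of \eqref{eq:factor}, the letter $s$ will denote a positive integer all of whose prime factors divide $q_0$. We put $v_s=\prod_{p\mid q_0}v_{p,\ord_ps}$, where the factor at $p$ is formed with $\xi_p$. Then $v_s$ has period $q_0s^2$, and
\begin{equation}\label{eq:vs}
|v_s|\ll q_0^\eps s,\qquad\sum_s\|v_s\|_1\leq1,\qquad\|v_s\|_1\ll s^{\eps-1/d}.
\end{equation}

At the other primes we decompose according to denominators. For $q\mid n$ let
\[
w_q(y)=\sum_{a\in(\Z/q\Z)^\times}e(ay/q)\,\frac1{\phi(q)}\sum_{k\in(\Z/q\Z)^\times}e\big(-abP(k)/q\big).
\]
This is multiplicative in $q$, and for $n'\mid n$ the sum $\sum_{q\mid n'}w_q$ is the density of $bP(k)$ modulo $n'$. Clearly $|w_q|\leq q$. Moreover
\begin{equation}\label{eq:wp}
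w_p(y)=\frac p{p-1}\,\#\{k\in\F_p^\times:bP(k)=y\}-1,
\end{equation}
so that $|w_p|\leq2d$ and $|w_q|\ll q^\eps$ for squarefree $q$. We call $q$ \emph{squarefull} if $p\mid q$ implies $p^2\mid q$.

\begin{lem}\label{lem:squarefull}
For $Y\geq1$, the sum of $\|w_q\|_1^2$ over the squarefull divisors $q\geq Y$ of $n$ is $O(Y^{-1/(6d)})$.
\end{lem}
\begin{proof}
Let $\nu\geq2$ and take $\xi=1$. The function $w_{p^\nu}$ is the difference between the averages of $\sum_{\nu'}v_{p,\nu'}$ over the classes modulo $p^\nu$ and modulo $p^{\nu-1}$. The terms with $\nu'<\lfloor\nu/2\rfloor$ have period $p^{\nu-1}$ and do not contribute. So \eqref{eq:vp} gives $\|w_{p^\nu}\|_1\ll p^{-\max\{1,\nu/(3d)\}}$, whence
\[
\sum_{\nu\geq2}p^{\nu/(6d)}\|w_{p^\nu}\|_1^2\ll\sum_{\nu\geq2}p^{-\frac32\max\{1,\nu/(3d)\}}\ll p^{-3/2}.
\]
By multiplicativity, the sum of $q^{1/(6d)}\|w_q\|_1^2$ over squarefull $q\mid n$ is bounded.
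\end{proof}

\subsection{Translates of the covering defined by $P$}
Fix $r\geq2$ and signs $\sigma_1,\dots,\sigma_r\in\{\pm1\}$. Put
\[
\Delta(z)=c_0\prod_{\varrho,\varrho'}\big(z-P(\varrho)+P(\varrho')\big),\qquad\Delta_1(\mathbf z)=\prod_{i=2}^r\Delta(z_1-z_i),
\]
where $\varrho,\varrho'$ run through the $d$ roots of $tP'(t)$ with multiplicity, and $c_0\in\N$ is chosen so that $\Delta\in\Z[z]$. Note that $\Delta(-z)=\pm\Delta(z)$.

Let $\K$ be $\C$ or $\overline\F_p$, where $p>d$ divides neither $c_0$ nor the leading coefficient of $P$. Let $\Sigma\subseteq\K$ be the set of values of $P$ at the roots of $tP'(t)$. For $\mathbf z\in\K^r$, the condition $\Delta_1(\mathbf z)\neq0$ says that $\Sigma-z_1$ is disjoint from $\Sigma-z_i$ for all $i\geq2$. In an algebraic closure of $\K(y)$, let $K_1$ be the splitting field of $P(t)-y-z_1$ and $K'$ that of $\prod_{i\geq2}(P(t)-y-z_i)$. The following argument appears in work of Granville and Kurlberg on value sets \cite{GK,Kurlberg}.

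\begin{lem}\label{lem:disjoint}
If $\Delta_1(\mathbf z)\neq0$, then $K_1\cap K'=\K(y)$, and $P(t)-y-z_1$ is irreducible over $K'$.
\end{lem}
\begin{proof}
The Galois groups embed in products of copies of the symmetric group on $d$ letters, so all ramification is tame. The finite branch points of $K_1$ lie in $\Sigma-z_1$ and those of $K'$ in $\bigcup_{i\geq2}(\Sigma-z_i)$. Thus $K_1\cap K'$ is tamely ramified at infinity and unramified elsewhere, and the Riemann--Hurwitz formula forces it to be $\K(y)$. Being Galois, $K_1$ and $K'$ are then linearly disjoint. It remains to note that $P(t)-y-z_1$ is irreducible over $\K(y)$.
\end{proof}

We now regard the entries of $\alpha$ as variables and put
\[
\Psi=\sum_{i=1}^r\sigma_i\frac{E_\alpha(t_i)}{P'(t_i)},\qquad\widetilde\Psi=\Psi\prod_{i=1}^rt_i^{D+1}P'(t_i)\in\Z[\alpha,\mathbf t].
\]

\begin{lem}\label{lem:norm}
There are $\Ncal\in\Z[y,\mathbf z,\alpha]$ and $c_1,c_2\in\N$ with the following properties.
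\begin{enumerate}
\item $\Ncal$ lies in the ideal of $\Z[y,\mathbf z,\alpha,\mathbf t]$ generated by $\widetilde\Psi$ and the $P(t_i)-y-z_i$.
\item If $\mathbf z$ and $\alpha$ have entries in $\Z_p$, with $\Delta_1(\mathbf z)\neq0$ and $p\nmid\alpha$, then some coefficient of $\Ncal(\cdot,\mathbf z,\alpha)\in\Z_p[y]$ has valuation at most $\ord c_1+c_2\ord\Delta_1(\mathbf z)$.
\end{enumerate}
\end{lem}
\begin{proof}
The quotient of $\Q[y,\mathbf z,\alpha,\mathbf t]$ by the $P(t_i)-y-z_i$ is free of rank $d^r$ over $\Q[y,\mathbf z,\alpha]$. By the Cayley--Hamilton theorem, $\widetilde\Psi$ divides its norm in this algebra. So a suitable positive integer multiple $\Ncal$ of the norm satisfies (1).

We claim that $\Ncal(\cdot,\mathbf z,\alpha)$ is not the zero polynomial for complex $\mathbf z,\alpha$ with $\Delta_1(\mathbf z)\neq0$ and $\alpha\neq0$. Otherwise there are algebraic functions $t_i$ of $y$ with $P(t_i)=y+z_i$ and $\Psi=0$. Then $h=E_\alpha(t_1)/P'(t_1)$ lies in $K_1\cap K'=\C(y)$. Its finite poles lie in $\Sigma-z_1$. Because $\Psi=0$, they also lie in $\bigcup_{i\geq2}(\Sigma-z_i)$. Hence $h$ is a polynomial in $y$, and
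\[
Q'(t)+\alpha_0/t=R(P(t))P'(t)
\]
for some $R\in\C[y]$. It follows that $\alpha_0=0$ and $Q\in(\Lcal_1\otimes\C)\cap\C[P]=0$, a contradiction.

Thus for each coordinate $\alpha_j$, the polynomial $\alpha_j\Delta_1(\mathbf z)$ vanishes at all common zeros of the coefficients of $\Ncal$ with respect to $y$. By the Nullstellensatz there are $c_1,c_2\in\N$ such that every $c_1(\alpha_j\Delta_1(\mathbf z))^{c_2}$ lies in the ideal of $\Z[\mathbf z,\alpha]$ generated by these coefficients. Choosing $j$ with $p\nmid\alpha_j$ gives (2).
\end{proof}

\subsection{Correlations}
We use the Riemann hypothesis for curves in the following form; see \cite{Weil} and \cite[\S3]{Deligne}. Let $\Ccal$ be a non-empty open subset of a smooth, projective, geometrically irreducible curve $\overline\Ccal$ over $\F_p$. Let $\Phi$ be a regular function and $h$ an invertible function on $\Ccal$, and let $\chi$ be a character of $\F_p^\times$. Then $\#\Ccal(\F_p)=p+O(\sqrt p)$. If $\Phi$ has a pole of order prime to $p$ on $\overline\Ccal$, or if $\chi\neq1$ and $h$ has a simple zero or pole on $\overline\Ccal$, then
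\begin{equation}\label{eq:weil}
\sum_{x\in\Ccal(\F_p)}\chi(h(x))\,e(\Phi(x)/p)\ll\sqrt p.
\end{equation}
The constants depend only on the genus, on the number of geometric points of $\overline\Ccal\setminus\Ccal$ and on the degree of $\Phi$.

For a complex-valued function $g$ we write $g^{[1]}=g$ and $g^{[-1]}=\overline g$.

\begin{prop}\label{prop:correlation}
There are $C_1,\delta_1>0$, depending only on $P$, $D$ and $r$, with the following property. Let $g=v_{p,\nu}$ be formed with a twist of level $p^m$, or let $g=w_p$, $m=1$ and $\nu=0$. Let $j_1,\dots,j_r\in\Z$ and $z_i=j_i/b\in\Z_p$. Then
\[
\Big|\E_y\prod_{i=1}^rg^{[\sigma_i]}(y+j_i)\Big|\leq C_1\big(p^\nu\gcd(\Delta_1(\mathbf z),p^m)\big)^{C_1}p^{-\delta_1m}.
\]
\end{prop}
\begin{proof}
Denote the mean by $S$. After the substitution $y\mapsto by$ in $\Z_p$ we may assume that $b=1$ and that the shifts are the $z_i$. We always have $|S|\leq(2dp^\nu)^r$, so we may assume that $p^m\nmid\Delta_1(\mathbf z)$.

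Suppose first that $m\geq2$. We expand the product as a sum over the tuples $\mathbf k$ of units with $P(k_i)=y+z_i$ and $\ord P'(k_i)=\nu$. Then we replace $y$ by $y+h$ and average over $h\in p^{m'+2\nu}\Z_p$. By Hensel's lemma the tuples for $y+h$ correspond bijectively to those for $y$. They have the form $(k_i+\zeta_i)_i$ with $\ord\zeta_i\geq m'+\nu$. Since $h\equiv P'(k_i)\zeta_i$ modulo $\zeta_i^2$, we get $\zeta_i\equiv h/P'(k_i)$ modulo $p^m$. By \eqref{eq:taylor}, the term of $\mathbf k$ is therefore multiplied by $e(h\Psi(\mathbf k)/p^m)$. The average over $h$ vanishes unless $\ord\Psi(\mathbf k)\geq\lfloor m/2\rfloor-2\nu$. In that case Lemma~\ref{lem:norm}(1) gives $\ord\Ncal(y,\mathbf z,\alpha)\geq\lfloor m/2\rfloor-2\nu$. Let $D_1\geq1$ bound the degree of $\Ncal$ in $y$. Lemmas~\ref{lem:roots} and~\ref{lem:norm}(2) yield
\[
|S|\leq(2dp^\nu)^rD_1\,p^{-(\lfloor m/2\rfloor-2\nu-\ord c_1-c_2\ord\Delta_1(\mathbf z))/D_1}.
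\]
This is of the required form, as $\lfloor m/2\rfloor\geq m/3$.

Now let $m=1$, so that $p\nmid\Delta_1(\mathbf z)$. By the trivial bound we may assume that $\nu=0$ and that $p$ is large. We show that $S\ll p^{-1/2}$. For $V\subseteq\{1,\dots,r\}$ let $\Ccal_V$ be the curve over $\F_p$ with coordinates $y$ and $(t_i)_{i\in V}$ defined by
\[
P(t_i)=y+z_i,\qquad t_iP'(t_i)\neq0\qquad(i\in V).
\]
It is \'etale over the $y$-line and hence smooth. So its geometric components are disjoint, and only those defined over $\F_p$ have rational points. The smooth completion of each component is a tame covering of the projective line of bounded degree with boundedly many branch points. Its genus and its number of missing points are therefore bounded.

Let $g=w_p$. By \eqref{eq:wp}, the function $g+1$ differs from the number of simple non-zero roots of $P(t)=y$ in $\F_p$ by a bounded function with $L^1$-norm $O(1/p)$. Hence
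\[
S=\frac1p\sum_{V\subseteq\{2,\dots,r\}}(-1)^{r-1-|V|}\big(\#\Ccal_{V\cup\{1\}}(\F_p)-\#\Ccal_V(\F_p)\big)+O(1/p).
\]
By Lemma~\ref{lem:disjoint}, the projection $\Ccal_{V\cup\{1\}}\to\Ccal_V$ induces a bijection on geometric components, and this bijection commutes with the Frobenius. So each difference is $O(\sqrt p)$.

Finally let $g=v_{p,0}$, formed with $\xi(k)=\chi(k)e(Q(k)/p)$. Up to a bounded factor, $pS$ is the sum \eqref{eq:weil} over $\Ccal_{\{1,\dots,r\}}$, with $h=\prod_it_i^{\sigma_i}$ and $\Phi=\sum_i\sigma_iQ(t_i)$. We check the hypothesis of \eqref{eq:weil} on each component.

If $Q\notin p\Lcal_1$, we take $\alpha_0=0$, so that $\Psi=\mathrm d\Phi/\mathrm dy$. By Lemma~\ref{lem:norm}, the polynomial $\Ncal(\cdot,\mathbf z,\alpha)$ is non-zero modulo $p$, and so $\Psi$ does not vanish identically on the component. Thus $\Phi$ is non-constant of bounded degree, and it has a pole of order less than $p$.

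If $Q\in p\Lcal_1$, then $\chi\neq1$. The function $t_1$ is non-constant, so it vanishes at some point of the completed component. At this point $y=P(0)-z_1\in\Sigma-z_1$, so $y+z_i\notin\Sigma$ for $i\geq2$. By Hensel's lemma $t_2,\dots,t_r$ are invertible power series in $t_1$ there. Hence $t_1$ is a local parameter, and $h$ has a simple zero or pole.
\end{proof}

\begin{cor}\label{cor:moment}
For every even $r\geq2$ there are $C_2\geq1$ and $\delta_2\in(0,1]$ such that the following holds. Let $q_1\mid n$ be squarefree and coprime to $q_0$, and put $q=q_0q_1$. For every bounded vector $c$ of length $M\leq q^{\delta_2}$,
\[
\|c\star(v_sw_{q_1})\|_r\ll s^{C_2}q^\eps M^{-1/2}.
\]
\end{cor}
\begin{proof}
Put $g=v_sw_{q_1}$. Since $|g|\ll sq^\eps$, we may assume that $q$ is large. With $\sigma_i=(-1)^i$ we have
\[
\|c\star g\|_r^r\leq M^{-r}\sum_{0\leq j_1,\dots,j_r<M}\Big|\E_y\prod_ig^{[\sigma_i]}(y+j_i)\Big|.
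\]
Let $\eta=\delta_1/(2rC_1)$ and let $\overline b$ be an inverse of $b$ modulo $q$. Call an integer $j$ with $|j|<M$ \emph{bad} if $\gcd(\Delta(\overline bj),q)>q^\eta$. The polynomial $\Delta$ has degree $d^2$ and leading coefficient $c_0$. If a divisor $q'$ of $q$ divides $\Delta(\overline bj)$ for $d^2+1$ values of $j$, then by Cramer's rule it divides $c_0$ times their Vandermonde determinant. Then $q'\leq c_0(2M)^{d^4}\leq q^\eta$, provided that $\delta_2\leq\eta/(2d^4)$. So each divisor $q'>q^\eta$ accounts for at most $d^2$ bad integers, and there are $O(q^\eps)$ bad integers in all.

Given a tuple $(j_i)$, join two distinct indices $i,i'$ if $j_i-j_{i'}$ is bad. If this graph has no isolated vertex, it has at most $r/2$ components. There are $O(q^\eps M^{r/2})$ such tuples, and each has mean $O(s^rq^\eps)$. For any other tuple we may relabel so that the vertex $1$ is isolated. Then $\gcd(\Delta_1(\overline b\mathbf j),q)\leq q^{r\eta}$. The Chinese Remainder Theorem and Proposition~\ref{prop:correlation} bound the mean by
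\[
C_1^{\omega(q)}(sq^{r\eta})^{C_1}q^{-\delta_1}\ll s^{C_1}q^{\eps-\delta_1/2}\leq s^{C_1}q^\eps M^{-r/2},
\]
provided that $\delta_2\leq\delta_1/r$.
\end{proof}

\section{Polynomial residues and sequences of polynomial complexity}\label{sec:transfer}
We now show that a sequence of polynomial complexity detects only those frequencies of the polynomial residues which have small denominator.

\begin{thm}\label{thm:transfer}
For every $A\in\N$ there is $\kappa_3>0$ with the following property. Let $(b,n)=1$, let $\chi$ be a character modulo $n$, let $Q\in\Lcal_1$ and $Z\geq1$. There are complex numbers $\gamma_\theta$ with $|\gamma_\theta|\leq1$, indexed by the $\theta\in\frac1n\Z/\Z$ of denominator at most $Z^2$, such that
\[
\frac1{\phi(n)}\sum_{k\in(\Z/n\Z)^\times}\chi(k)e(Q(k)/n)\,\psi(bP(k))=\sum_\theta\gamma_\theta\,\E_y\,e(\theta y)\psi(y)+O(Z^{-\kappa_3})
\]
for every $n$-periodic sequence $\psi$ of complexity at most $A$.
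\end{thm}

We fix such a sequence $\psi$ for the rest of the section.

\subsection{Two inequalities}
\begin{lem}\label{lem:window}
Let $g$ be periodic, $I$ a finite interval, $M\geq2$ and $r\geq1$. Then
\[
|\E_I\psi g|\leq M^{-1}\E_I|g|+M^{A/r}\max_c\big(\E_I|c\star g|^r\big)^{1/r}+4M\|g\|_\infty/|I|,
\]
where $c$ runs through the windows of $\psi$ of length $M$. The same holds with $\E$ in place of $\E_I$ and without the last term.
\end{lem}
\begin{proof}
Up to a boundary term, $\E_I\psi g$ is the average over $y\in I$ of $\frac1M\sum_{0\leq j<M}\psi(y+j)g(y+j)$. Replacing the window at $y$ by a nearest selected window costs $M^{-1}\E_I|g|$ and a second boundary term. What remains at $y$ is at most $(\sum_c|c\star g(y)|^r)^{1/r}$, where $c$ runs through the at most $M^A$ selected windows. H\"older's inequality gives the first claim, and the second follows by letting $|I|\to\infty$.
\end{proof}

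The next lemma is obtained by iterating a martingale inequality which can be found in \cite{Rio}. We include the short proof. Let $L\in\N$ and $j\in\{0,1\}$. For $q\in\N$ let $q^*$ be the product of the prime powers $p^\nu\|q$ with $p\nmid L$ and $\nu>j$. For a periodic function $g$, let $g^{(q')}$ be the part of its Fourier expansion formed by the frequencies whose denominator $q$ satisfies $q^*=q'$.

\begin{lem}\label{lem:martingale}
For every even $r\geq2$ we have $\|g\|_r^2\leq\sum_{q'}(r-1)^{\omega(q')}\|g^{(q')}\|_r^2$.
\end{lem}
\begin{proof}
Let $U,V$ be complex random variables on a finite probability space such that $V$ has conditional expectation zero given $U$. We claim that
\begin{equation}\label{eq:rio}
\|U+V\|_r^2\leq\|U\|_r^2+(r-1)\|V\|_r^2.
\end{equation}
We may assume $U\neq0$. The polynomial $h(t)=\E|U+tV|^r$ is convex on $\R$ with $h'(0)=0$, and so it is positive. H\"older's inequality gives $h''\leq r(r-1)h^{1-2/r}\|V\|_r^2$. Hence $(h^{2/r})''\leq\frac2rh^{2/r-1}h''\leq2(r-1)\|V\|_r^2$, and \eqref{eq:rio} follows by integrating twice.

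For a prime $p\nmid L$ let $\Pi_\nu$ be the projection onto the frequencies whose denominator has $p$-adic valuation at most $\nu$. On a finite cyclic group these projections are the conditional expectations for an increasing sequence of partitions. So \eqref{eq:rio} gives
\[
\|g\|_r^2\leq\|\Pi_jg\|_r^2+(r-1)\sum_{\nu>j}\|(\Pi_\nu-\Pi_{\nu-1})g\|_r^2.
\]
We apply this in turn for each prime $p\nmid L$ dividing the period of $g$.
\end{proof}

\subsection{Dyadic blocks}
Let $q_0$ be as in \eqref{eq:factor}. The reductions of $k$ at different primes are independent, so the left-hand side in Theorem~\ref{thm:transfer} equals
\begin{equation}\label{eq:expansion}
\sum_s\ \sum_{q\mid n,\ (q,q_0)=1}\E\,\psi v_sw_q.
\end{equation}
The series converges absolutely by \eqref{eq:vs}. We write $q=q_1q_2$ with $q_1$ squarefree, $q_2$ squarefull and $(q_1,q_2)=1$. Fix $s$ and two powers of two $Y_1,Y_2\geq1$. Let $\Bcal$ be any set of $q$ occurring in \eqref{eq:expansion} with $Y_i\leq q_i<2Y_i$ for $i=1,2$. We put
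\[
Y=2q_0sY_1Y_2,\qquad g=v_s\sum_{q\in\Bcal}w_q.
\]
Then $\|g\|_\infty\leq Y^{O(1)}$. Let $N=Y^{C_3}$, where $C_3\geq4$ is a large integer depending only on $A$, $P$ and $D$. Given $\eps$, we choose an even $r\geq C_3A/\eps$. Lemma~\ref{lem:window} gives
\begin{equation}\label{eq:long}
|\E\psi g|\leq Y^{-1}+Y^\eps\max_c\|c\star g\|_r,
\end{equation}
where $c$ runs through the windows of $\psi$ of length $N$. We estimate the right-hand side in two ways. The first is useful when the critical points of $P$ make a large contribution to $Y$.

\begin{prop}\label{prop:critical}
We have $\E\psi g\ll Y^\eps(sY_2)^{-1/(12d)}$.
\end{prop}
\begin{proof}
Let $c$ be a bounded vector of length $N$. For each $q_2$ let $W_{q_2}$ be the sum of $w_{q_1}$ over the $q=q_1q_2\in\Bcal$ with this squarefull part. Lemma~\ref{lem:martingale} with $L=q_0$ and $j=1$ gives
\begin{equation}\label{eq:stageone}
\|c\star g\|_r^2\ll Y^\eps\sum_{q_2}\|c\star(v_sw_{q_2}W_{q_2})\|_r^2.
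\end{equation}
Fix $q_2$ and write $W=W_{q_2}$. The function $v_sw_{q_2}$ has period $L'=q_0s^2q_2\leq Y^2$, which is coprime to every $q_1$ occurring in $W$. It is a linear combination of the functions $L'\mathbf 1_{z+L'\Z}$, and the absolute values of the coefficients add up to $\|v_s\|_1\|w_{q_2}\|_1$. We claim that
\begin{equation}\label{eq:stagetwo}
\|c\star(L'\mathbf 1_{z+L'\Z}W)\|_r\ll Y^\eps.
\end{equation}

On each class of $y$ modulo $L'$, the function in \eqref{eq:stagetwo} equals $c'\star W$, where $c'$ has length $N$, is supported on one class modulo $L'$ and satisfies $|c'_j|\leq L'$. By the Chinese Remainder Theorem it is enough to bound $\|c'\star W\|_r$. Put $\widehat c(\theta)=\frac1N\sum_jc'_je(j\theta)$. Lemma~\ref{lem:martingale} with $L=1$ and $j=0$, followed by the Cauchy--Schwarz inequality, gives
\[
\|c'\star W\|_r^2\ll Y^\eps\sum_{q_1}\|c'\star w_{q_1}\|_\infty^2\leq Y^\eps\sum_{q_1}\|w_{q_1}\|_2^2\sum_{a\in(\Z/q_1\Z)^\times}|\widehat c(a/q_1)|^2.
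\]
Here $\|w_{q_1}\|_2\ll Y^\eps$. We parametrize the support of $c'$ by an interval of at most $2N/L'$ integers and note that multiplication by $L'$ permutes the units modulo $q_1$. The large sieve inequality \cite[Chapter~7]{IK} states that
\[
\sum_{q\leq Y'}\ \sum_{a\in(\Z/q\Z)^\times}\Big|\sum_{i\in I}\beta_ie(ai/q)\Big|^2\leq(|I|+Y'^2)\sum_{i\in I}|\beta_i|^2
\]
for every interval $I$. It bounds the sum of all $|\widehat c(a/q_1)|^2$ by $O(1+L'Y_1^2/N)=O(1)$. This proves \eqref{eq:stagetwo}.

Now \eqref{eq:stageone}, \eqref{eq:vs} and Lemma~\ref{lem:squarefull} give
\[
\|c\star g\|_r^2\ll Y^\eps\|v_s\|_1^2\sum_{q_2}\|w_{q_2}\|_1^2\ll Y^\eps s^{-2/d}Y_2^{-1/(6d)},
\]
and the proposition follows from \eqref{eq:long}.
\end{proof}

The second estimate uses that a long window of $\psi$ is itself made of few short windows.

\begin{prop}\label{prop:generic}
There are $C_4,\delta_3>0$, depending only on $A$, $P$ and $D$, such that
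\[
\E\psi g\ll Y^\eps(sY_2)^{C_4}(q_0Y_1)^{-\delta_3}.
\]
\end{prop}
\begin{proof}
At the cost of a factor $Y_2$ we may assume that all $q\in\Bcal$ have the same squarefull part $q_2$. Then $g=\sum_{q_1}g_{q_1}$ with $g_{q_1}=v_sw_{q_2}w_{q_1}$. Let $c$ be the window of $\psi$ on an interval $I$ of length $N$. By Lemma~\ref{lem:martingale} with $L=q_0q_2$ and $j=0$,
\begin{equation}\label{eq:squares}
\|c\star g\|_r\ll Y^\eps\Big(\sum_{q_1}\|c\star g_{q_1}\|_\infty^2\Big)^{1/2}.
\end{equation}
For each $q_1$ there is $t_{q_1}\in\Z$ with $\|c\star g_{q_1}\|_\infty=|\E_{y\in I}\psi(y)g_{q_1}(y+t_{q_1})|$. By duality, the square root in \eqref{eq:squares} equals $|\E_I\psi h|$ for a function
\[
h(y)=\sum_{q_1}\beta_{q_1}g_{q_1}(y+t_{q_1}),\qquad\sum_{q_1}|\beta_{q_1}|^2\leq1.
\]

Let $r_0=4A$, let $C_2$ and $\delta_2$ be given by Corollary~\ref{cor:moment} for this exponent, and put $M=\lfloor(q_0Y_1)^{\delta_2}\rfloor$. Let $c'$ be a bounded vector of length $M'\leq M$. On each class of $y$ modulo $q_2$ the factor $w_{q_2}$ can be absorbed in $c'$, at the cost of a factor $q_2$. So Corollary~\ref{cor:moment} gives $\|c'\star g_{q_1}\|_{r_0}\ll Y^\eps(sY_2)^{C_2}M'^{-1/2}$. Applying Lemma~\ref{lem:martingale} once more, we obtain
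\begin{equation}\label{eq:short}
\big(\E|c'\star h|^{r_0}\big)^{1/r_0}\ll Y^\eps(sY_2)^{C_2}M'^{-1/2}.
\end{equation}
After expanding the sums over $q_1$, the function $|c'\star h|^{r_0}$ is a sum of at most $Y^{r_0}$ functions. Each of them is bounded by $Y^{O(r_0)}$ and has a period of size at most $Y^{O(r_0)}$. Hence its average over $I$ differs from its mean by at most $Y^{O(r_0)}/N$, which is at most $Y^{-r_0}$ if $C_3$ is large. This condition on $C_3$ involves $r_0$ but not $r$ or $\eps$. Thus \eqref{eq:short} also holds with $\E_I$ in place of $\E$.

The case $M'=1$ gives $\E_I|h|\ll Y^\eps(sY_2)^{C_2}$, which is enough if $M=1$. If $M\geq2$, we apply Lemma~\ref{lem:window} with windows of length $M$ and exponent $r_0$. For large $C_3$ its last term is at most $Y^{-1}$, and so
\[
|\E_I\psi h|\ll Y^\eps(sY_2)^{C_2}\big(M^{-1}+M^{1/4}M^{-1/2}\big)+Y^{-1}\ll Y^\eps(sY_2)^{C_2}(q_0Y_1)^{-\delta_2/4}.
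\]
We insert this in \eqref{eq:squares} and \eqref{eq:long}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
We take a weighted geometric mean of the bounds in Propositions~\ref{prop:critical} and~\ref{prop:generic}, with so small a weight on the second that the exponent of $sY_2$ stays negative. The exponent of $q_0Y_1$ is then negative as well, and neither exponent depends on $\eps$. For small $\eps$ we obtain $\E\psi g\ll Y^{-2\kappa_3}$ with some $\kappa_3>0$.

We divide the terms of \eqref{eq:expansion} with $q_0sq>Z$ into blocks according to $s$, $Y_1$ and $Y_2$. Every non-empty block has $Y>Z/2$. So these terms contribute
\[
\ll Z^{-\kappa_3}\sum_{s,Y_1,Y_2}(q_0sY_1Y_2)^{-\kappa_3}\ll Z^{-\kappa_3}q_0^{-\kappa_3}\prod_{p\mid q_0}(1-p^{-\kappa_3})^{-1}\ll Z^{-\kappa_3}.
\]
For the other terms, let $\gamma_\theta$ be the coefficient of $e(\theta y)$ in $\sum_{q_0sq\leq Z}v_s(y)w_q(y)$. Only denominators dividing some $q_0s^2q\leq Z^2$ occur. The frequency $\theta$ determines $q$, and the Fourier coefficients of $w_q$ have modulus at most one. Hence $|\gamma_\theta|\leq\sum_s\|v_s\|_1\leq1$. Finally, frequencies outside $\frac1n\Z/\Z$ are orthogonal to $\psi$ and can be dropped.
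\end{proof}

\section{Equidistribution in the product of the torus and the homogeneous space}\label{sec:product}
\subsection{The torus}
We need the following standard bound for complete sums.

\begin{lem}\label{lem:torus}
Let $\chi$ be a character modulo $n$ and $Q\in\Lcal$. Let $n/q$ be the greatest common divisor of $n$ and the coefficients of the non-constant terms of $Q$. Then
\[
\frac1{\phi(n)}\sum_{k\in(\Z/n\Z)^\times}\chi(k)e(Q(k)/n)\ll q^{-1/(7D)}.
\]
\end{lem}
\begin{proof}
We drop the constant term of $Q$ and factor as in \eqref{eq:factor}, with $\Lcal_1$ replaced by the group of elements of $\Lcal$ without constant term. Then $q\mid q_0$. For $m=1$ the mean of $\xi_p$ is $O(p^{-1/2})$ by \eqref{eq:weil}. For $m\geq2$, formula \eqref{eq:taylor} shows that only those $k$ with $\ord E_\alpha(k)\geq\lfloor m/2\rfloor$ contribute. The polynomial $t^{D+1}E_\alpha(t)$ has degree at most $2D$ and a coefficient of valuation at most $\ord(D!)$. So the mean is $O(p^{-m/(6D)})$ by Lemma~\ref{lem:roots}. The product over $p$ is $O(q_0^{\eps-1/(6D)})$.
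\end{proof}

\subsection{Completion of the proofs}
Let $A$ be as in Lemma~\ref{lem:complexity} and put $\tau=T/n$. Note that $T\{bP(k)/n\}=\tau y$, where $y$ is the least non-negative residue of $bP(k)$ modulo $n$. If $k_0\in\Hcal$, then
\begin{equation}\label{eq:characters}
\frac{\mathbf 1_\Hcal(k)}{|\Hcal|}=\frac1{\phi(n)}\sum_\chi\overline{\chi(k_0)}\chi(k),
\end{equation}
where $\chi$ runs through the $\iota$ characters that are trivial on $k_0^{-1}\Hcal$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We start with \eqref{eq:direct}. Put $\eta=\disc(\lambda_{x,T})+T^{-1}$, which we may assume to be at most $1$. Let $F$ be supported in $\T^l\times B$ for a unit ball $B$, with $\lip F\leq1$. Its Fej\'er mean of order $J$ in the torus variables gives
\[
F(\mathbf t,z)=\sum_{\|\mathbf h\|_\infty<J}e(\mathbf h\cdot\mathbf t)f_{\mathbf h}(z)+O(J^{-1/2}),
\]
where each $f_{\mathbf h}$ is supported in $B$, $\lip{f_{\mathbf h}}\leq1$ and $\int f_{\mathbf 0}=\int F$. Put $Q_{\mathbf h}=\sum_ih_ib_iQ_i$ and $f_{\mathbf h}^0=f_{\mathbf h}-\int f_{\mathbf h}$. We insert \eqref{eq:characters} and treat $f_{\mathbf h}^0$ and the constants separately.

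Write $Q_{\mathbf h}=R(P)+Q$ with $R\in\Z[y]$ and $Q\in\Lcal_1$, and let $\overline b$ be an inverse of $b$ modulo $n$. By Lemma~\ref{lem:complexity}, the $n$-periodic sequence
\[
\psi(y)=\tfrac12\,e\big(R(\overline by)/n\big)f_{\mathbf h}^0(xu_{\tau y})\qquad(0\leq y<n)
\]
has complexity at most $A$. We apply Theorem~\ref{thm:transfer} to $\psi$ and then Proposition~\ref{prop:phases} to each of the at most $Z^4$ frequencies. For every $\chi$ this gives
\[
\frac1{\phi(n)}\sum_k\chi(k)e(Q_{\mathbf h}(k)/n)f^0_{\mathbf h}\big(xu_{T\{bP(k)/n\}}\big)\ll Z^{-\kappa_3}+Z^4\eta^{\kappa_2}.
\]

The constant $\int f_{\mathbf 0}$ yields the main term. Let $\mathbf h\neq\mathbf 0$. The $Q_i$ are linearly independent modulo constants, so there is a fixed $c_3\in\N$ such that every $c_3h_ib_i$ is an integral combination of the coefficients of the non-constant terms of $Q_{\mathbf h}$. As the $b_i$ are coprime to $n$, Lemma~\ref{lem:torus} applies to $Q_{\mathbf h}$ with $q\geq n/(c_3J)$. Since $1/n\leq\eta$, we obtain
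\[
\mu(F)-\int F\ll J^{-1/2}+\iota J^l\big(Z^{-\kappa_3}+Z^4\eta^{\kappa_2}+(J\eta)^{1/(7D)}\big).
\]
Choosing first $Z$ and then $J$ as small powers of $1/\eta$, we make this $O(\iota\eta^{\kappa'})$ with $\kappa'>0$. Lemma~\ref{lem:localization} now gives \eqref{eq:direct}.

For \eqref{eq:converse} put $\eta=\disc(\mu)+T^{-1}$, again assumed to be at most $1$. Theorem~\ref{thm:transfer} with $Q=0$, combined with \eqref{eq:characters}, provides coefficients $|\gamma_\theta|\leq\iota$ such that
\begin{equation}\label{eq:coset}
\frac1{|\Hcal|}\sum_{k\in\Hcal}\psi(bP(k))=\sum_\theta\gamma_\theta\,\E_y\,e(\theta y)\psi(y)+O(\iota Z^{-\kappa_3})
\end{equation}
for all $n$-periodic $\psi$ of complexity at most $A$. The case $\psi=1$ shows that $\gamma_0=1+O(\iota Z^{-\kappa_3})$.

Let $f$ be supported in a unit ball, with $\lip f\leq1$, and let $H\geq1$. We apply \eqref{eq:coset} to the sequences given by $f(xu_tu_{\tau y})$ for $0\leq y<n$, and we average over $t\in[0,H]$. The left-hand side for a given $t$ is $\mu(u_t\cdot f)$, which is $\int f+O(H^{C_0}\eta)$ by \eqref{eq:growth}. On the right-hand side we obtain the sequence
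\[
\Theta(y)=\frac1H\int_0^Hf(xu_{t+\tau y})\der t,
\]
which has Lipschitz constant at most $2/H$ in $y$. Hence $\frac1n\sum_{0\leq y<n}\Theta(y)=\lambda_{x,T}(f)+O(H^{-1}+H/T)$. For $\theta\neq0$ we have $|1-e(\theta)|\gg Z^{-2}$, and partial summation gives
\[
\frac1n\sum_{0\leq y<n}e(\theta y)\Theta(y)\ll Z^2(H^{-1}+n^{-1}).
\]
Altogether,
\[
\lambda_{x,T}(f)-\int f\ll\iota\big(Z^{-\kappa_3}+Z^6H^{-1}+Z^6H^{C_0}\eta\big).
\]
We take $H=Z^7$, let $Z$ be a small power of $1/\eta$, and apply Lemma~\ref{lem:localization} with $l=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:horocycle}]
For every lattice in $\SL_2(\R)$ there is $\rho>0$ such that \eqref{eq:mixing} holds, and such that the same bound holds with $a_{\sqrt T}^{-1}$ in place of $u_t$ and $T^{-\rho}$ in place of $(1+|t|)^{-\rho}$; see \cite{Ra87}. Put $x=za_{\sqrt T}^{-1}$, so that $xu_{Tt}=zu_ta_{\sqrt T}^{-1}$. By \eqref{eq:direct} it suffices to show that $\disc(\lambda_{x,T})\ll_\Omega T^{-\kappa'}$ for some $\kappa'>0$.

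This follows from the usual thickening argument of Margulis. Let $\lip f\leq1$ and let $\delta>0$ be small. If $h$ is lower triangular and within $\delta$ of the identity, then $a_{\sqrt T}ha_{\sqrt T}^{-1}$ is within $O(\delta)$ of the identity. Hence
\[
\lambda_{x,T}(f)=\int_0^1f\big(zu_tha_{\sqrt T}^{-1}\big)\der t+O(\delta).
\]
We smooth the interval $[0,1]$ at scale $\delta$ and average smoothly over $h$. Up to $O(\delta)$, the integral becomes $\int_Xf(z'a_{\sqrt T}^{-1})\beta(z')\der z'$ for a probability density $\beta$ with $\lip\beta\ll_\Omega\delta^{-O(1)}$. Thus $\disc(\lambda_{x,T})\ll_\Omega\delta+\delta^{-O(1)}T^{-\rho}$, and we take for $\delta$ a small power of $1/T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ratner}]
By a partition of unity and uniform approximation we may assume that $f$ is supported in a unit ball and that $\lip f\leq\frac12$. Put $f^0=f-m_x(f)$. Lemma~\ref{lem:complexity} and Theorem~\ref{thm:transfer} do not use mixing. We apply them with $\tau=1$, $R=Q=0$, $\chi=1$ and $Z$ fixed but arbitrarily large. It then suffices to show that for every rational number $\theta$,
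\[
S=\frac1n\sum_{0\leq y<n}e(\theta y)f^0(xu_y)\longrightarrow0.
\]
Let $\ell$ be the denominator of $\theta$ and $f_H=\frac1H\sum_{0\leq h<H}u_{\ell h}\cdot f^0$. Since $e(\theta y)$ has period $\ell$, the proof of \eqref{eq:thicken} applies and gives
\[
\limsup_{n\to\infty}|S|\leq J\,m_x(|f_H|)+O(1/J).
\]
As $u_\ell$ is ergodic, $m_x(|f_H|)\to0$ for $H\to\infty$ by the mean ergodic theorem. Finally we let $J\to\infty$.
\end{proof}

\begin{remark}\label{rem:limits}
Some restriction on $T$ and some dependence on $\iota$ are necessary in \eqref{eq:direct}. Take $\Gamma=\SL_2(\Z)$, $P=t$, $b=1$ and $x=\Gamma a_{\sqrt T}^{-1}$. For $T=n^2$ and $(k,n)=1$, the point $k/n+i/T$ of the upper half-plane is $\Gamma$-equivalent to a point of imaginary part $1$. For $T=n=p^2$ and $\Hcal=\{k\equiv1\bmod p\}$, which has index $p-1$, the points $(1+pj+i)/p^2$ with $p\nmid j$ are equivalent to points of imaginary part $\frac12$. In both cases the measures concentrate over a fixed closed curve. The range between these examples and Theorem~\ref{thm:main} is not settled here.
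\end{remark}

\end{document}
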